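\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\uAut}{\mathbf{Aut}}
\newcommand{\uGL}{\mathbf{GL}}
\newcommand{\uPGL}{\mathbf{PGL}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\title{A Short Proof for \'Etale-Locally Isomorphic Hereditary Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $R$ be a semilocal Dedekind domain, let $F$ be its field of fractions, and
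let $A$ be a hereditary $R$-order in a central simple $F$-algebra $E$.
Bayer-Fluckiger, First and Huruguen \cite[Theorem~2.1]{BFH} proved that an order
$A'$ in $E$ which is \'etale-locally isomorphic to $A$ must be isomorphic to
$A$. It follows that the map
\[
\HH^1_\et(R,\uAut_R(A))\to \HH^1_\et(F,\uAut_R(A))
\]
is injective.

\medskip

We give a short and elementary proof of their result in its full generality,
see Theorem~\ref{TH:main}. Over an \'etale covering $S$ of $R$, the two orders
are conjugate by some element $u$. We show that, once the covering has been
shrunk, the lattice $(A\otimes S)u$ is defined over $R$. It then has a generator
in $E$, and this generator conjugates $A'$ to $A$. The lattice descends because
an element which normalizes a hereditary order and has integral reduced norm
belongs to that order. We derive this fact directly from the projectivity of
ideals, see Proposition~\ref{PR:normalizer}.

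By comparison, the proof in \cite{BFH} starts from the classification of
hereditary orders over a henselian discrete valuation ring, computes how their
invariants change under strict henselization, and returns to $R$ by
approximation and patching. None of these steps is needed here. Apart from basic
facts about flatness, \'etale algebras and reduced norms, we use only the
Skolem--Noether theorem, Nakayama's lemma, and the Krull--Schmidt theorem for
modules of finite length.

\medskip

The theorem is a non-reductive analogue of the Grothendieck--Serre conjecture,
whose semilocal Dedekind case is due to Nisnevich \cite{Nis} and Guo \cite{Guo}.
It was motivated by a question of Bayer-Fluckiger and First
\cite[Question~6.4]{BF} on torsors under Bruhat--Tits group schemes. Zidani
\cite{Zid1,Zid2} has since studied that question for broad classes of groups,
using buildings in the henselian case, followed again by approximation and
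patching. We know of no earlier proof of Theorem~\ref{TH:main} that avoids such
a reduction. The individual ingredients of our argument have classical sources,
which are credited in Section~\ref{sec:discussion}.

\section{Hereditary Orders}
\label{sec:orders}

In this section, $R$ is a Dedekind domain, possibly a field, and $F$ is its
field of fractions. We write $\otimes$ for $\otimes_R$, and $M_S$ for
$M\otimes S$ when $M$ is an $R$-module and $S$ is a commutative $R$-algebra.

An \emph{$R$-order} is an $R$-algebra $A$ whose underlying $R$-module is
finitely generated and torsion-free. We view $A$ as a subring of $A_F$ and call
it an order in $A_F$. A ring is \emph{hereditary} when all of its left ideals
and all of its right ideals are projective. The reduced norm of a central simple
algebra is denoted $\Nrd$; over a finite product of fields, it is taken factor
by factor.

\medskip

Our goal is the following statement.

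\begin{thm}[Bayer-Fluckiger, First, Huruguen]\label{TH:main}
Assume that $R$ is semilocal. Let $A$ and $A'$ be $R$-orders such that $A$ is
hereditary and $A_F$ is a central simple $F$-algebra. Suppose that
$A_F\cong A'_F$ as $F$-algebras, and that $A_S\cong A'_S$ as $S$-algebras for
some faithfully flat \'etale $R$-algebra $S$. Then $A\cong A'$ as $R$-algebras.
\end{thm}

The cohomological form is deduced as in \cite[Corollary~2.2]{BFH}.

\begin{cor}\label{CR:main}
For $R$ and $A$ as in Theorem~\ref{TH:main}, let $\uAut_R(A)$ be the
automorphism group scheme of the $R$-algebra $A$. Then
$\HH^1_\et(R,\uAut_R(A))\to \HH^1_\et(F,\uAut_R(A))$ is injective.
\end{cor}

\begin{proof}
Two classes with the same image are represented by $R$-orders $A_1$ and $A_2$,
both \'etale-locally isomorphic to $A$, with $(A_1)_F\cong (A_2)_F$. The algebra
$(A_1)_F$ is central simple, being a form of $A_F$, and $A_1$ is hereditary by
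Lemma~\ref{LM:base-change} below. Apply Theorem~\ref{TH:main} to $A_1$ and
$A_2$.
\end{proof}

We first treat \'etale base change, then normalizing elements, and then prove
the theorem. An example at the end of the section shows what goes wrong for
orders that are not hereditary.

\subsection{Preliminary Results}

We shall use the following standard properties of an \'etale $R$-algebra $T$;
see \cite[Chapter~I, \S3]{Milne}, and \cite[Chapter~II]{DI} for (E3).
\begin{enumerate}
\item[(E1)] $T$ is flat over $R$. It is a finite product of Dedekind domains,
and $T_F$ is the product of their fraction fields.
\item[(E2)] Only finitely many primes $\frakq$ of $T$ lie over a given prime
$\frakp$ of $R$. If $\frakp\neq 0$, then each such $T_\frakq$ is a discrete
valuation ring with maximal ideal $\frakp T_\frakq$, and its residue field is a
finite extension of $R/\frakp$.
\item[(E3)] There is $e=\sum_i s_i\otimes t_i\in T\otimes T$ with
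$\sum_i s_it_i=1$ and $(t\otimes 1)e=(1\otimes t)e$ for all $t\in T$.
\end{enumerate}

\begin{lem}\label{LM:base-change}
Let $A$ be an $R$-order and let $T$ be an \'etale $R$-algebra. If $A$ is
hereditary, then so is $A_T$. The converse holds when $T$ is faithfully flat.
\end{lem}

\begin{proof}
Both rings are noetherian, so their one-sided ideals are projective if and only
if they are flat. By symmetry, it suffices to consider left ideals.

Suppose that $A$ is hereditary and let $I$ be a left ideal of $A_T$. Since
$\mathrm{Tor}_2^A=0$, submodules of flat $A$-modules are flat. Thus
$I\subseteq A_T$ is flat over $A$, and $I\otimes T$ is flat over $A_T$, with $T$
acting on the second factor. By (E3), the multiplication map $I\otimes T\to I$
has the $A_T$-linear section $y\mapsto\sum_i s_iy\otimes t_i$. Hence $I$ is flat
over $A_T$.

For the converse, let $I$ be a left ideal of $A$. Then $I_T$ is a left ideal of
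$A_T$, hence flat over $A_T$, and so $I$ is flat over $A$ by faithful flatness.
\end{proof}

\subsection{Normalizing Elements}

\begin{prp}\label{PR:normalizer}
Let $A$ be a hereditary $R$-order in a central simple $F$-algebra $E$. If
$g\in E^\times$ satisfies $gAg^{-1}=A$ and $\Nrd(g)\in R$, then $g\in A$.
\end{prp}

\begin{proof}
We first show that $g$ is integral over $R$. View $g$ as an $n\times n$ matrix
over an algebraic closure of $F$, where $n=\deg E$, and let
$\lambda_1,\dots,\lambda_n$ be its eigenvalues. The ratios $\lambda_i/\lambda_j$
are the eigenvalues of the map $y\mapsto gyg^{-1}$ on $E$. This map preserves
the lattice $A$, so the ratios are integral over $R$. Therefore
\[
\lambda_i^n=\Nrd(g)\prod_{j=1}^n\frac{\lambda_i}{\lambda_j}
\]
is integral over $R$, and so is $\lambda_i$. It follows that the reduced
characteristic polynomial of $g$ has coefficients in $R$. Writing
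\[
I_k=A+Ag+\dots+Ag^k\qquad(k\geq 0),
\]
we obtain $g^n\in I_{n-1}$.

Next, we lower the exponent. The left $A$-module $I_1$ is projective, since
clearing denominators identifies it with a left ideal of $A$. Hence the sum map
$A\oplus Ag\to I_1$ has a section. Its two components extend to endomorphisms of
the left $E$-module $E$, so they are right multiplications by elements
$a,b\in E$. These satisfy
\[
a+b=1,\qquad I_1a\subseteq A,\qquad I_1b\subseteq Ag.
\]
Let $k\geq 1$. As $gA=Ag$, we have $I_k=I_{k-1}I_1$, whence
$I_ka\subseteq I_{k-1}$ and $I_kb\subseteq I_{k-1}g$. Consequently,
$g^{k+1}\in I_k$ implies
\[
g^k=g^ka+g^{-1}(g^{k+1}b)\in I_{k-1}+g^{-1}I_{k-1}g=I_{k-1}.
\]
Taking $k=n-1,\dots,1$ in turn gives $g\in I_0=A$.
\end{proof}

\subsection{Proof of Theorem~\ref{TH:main}}

We may assume that $R$ is not a field. Being a semilocal Dedekind domain, $R$ is
a principal ideal domain; let $\pi_1R,\dots,\pi_rR$ be its maximal ideals.
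Choose a prime $\frakq_i$ of $S$ over each $\pi_iR$. Since $S$ has finitely many
primes, $S_{\frakq_i}$ is obtained from $S$ by inverting a single element, so it
is \'etale over $R$. We may therefore replace $S$ by the faithfully flat \'etale
$R$-algebra $\prod_iS_{\frakq_i}$. By (E2), the element $\pi_i$ is now a
uniformizer in the $i$-th factor of $S$ and a unit in the others. Hence
$S/\pi_iS$ is a field of finite degree $d_i$ over $R/\pi_iR$, and
\begin{equation}\label{EQ:units}
(S_F)^\times=F^\times\cdot S^\times.
\end{equation}

Identify $A'_F$ with $E:=A_F$. An isomorphism $A'_S\to A_S$ extends to an
$S_F$-algebra automorphism of $E_S$. By the Skolem--Noether theorem, applied
over each factor of $S_F$, there is $u\in (E_S)^\times$ with
\[
uA'_Su^{-1}=A_S.
\]
Consider the left $A$-module
\[
M=E\cap A_Su.
\]

\smallskip

\emph{Step 1: $M_S=A_Su$.}
Let $T=S\otimes S$, and let $u_1,u_2\in E_T$ be the images of $u$ under the maps
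induced by $s\mapsto s\otimes 1$ and $s\mapsto 1\otimes s$, respectively. Both
conjugate $A'_T$ to $A_T$, so $g=u_2u_1^{-1}$ normalizes $A_T$. By
\eqref{EQ:units}, we can write $\Nrd(u)=c\varepsilon$ with $c\in F^\times$ and
$\varepsilon\in S^\times$, and then
\[
\Nrd(g)=\varepsilon^{-1}\otimes\varepsilon\in T.
\]
As $T$ is \'etale over $R$, it is a finite product of Dedekind domains, and
$A_T$ is hereditary by Lemma~\ref{LM:base-change}.
Proposition~\ref{PR:normalizer}, applied over each factor of $T$, gives
$g\in A_T$. In other words, $u_2\in A_Tu_1$.

Tensoring the exact sequence $0\to M\to E\to E_S/A_Su$ on the right with $S$
yields an exact sequence
\[
0\to M_S\to E_S\to E_T/A_Tu_1,
\]
whose last map is induced by $y\otimes s\mapsto y\otimes 1\otimes s$. This map
sends $u$ to the class of $u_2$, which is zero. Thus the $A_S$-submodule $M_S$
of $A_Su$ contains $u$, and so equals $A_Su$.

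\smallskip

\emph{Step 2: $M=Ax$ for some $x\in E$.}
By Step~1, $M_S\cong A_S$ as left $A_S$-modules. In particular, $M$ is finitely
generated over $R$, by faithful flatness. Reducing the isomorphism modulo
$\pi_i$ gives
\[
(M/\pi_iM)^{d_i}\cong (A/\pi_iA)^{d_i}
\]
as left $A$-modules. These modules have finite length, so
$M/\pi_iM\cong A/\pi_iA$ by the Krull--Schmidt theorem. Use the Chinese
remainder theorem to choose $x\in M$ whose image generates the $A$-module
$M/\pi_iM$ for every $i$. Nakayama's lemma then gives $M=Ax$.

\smallskip

The two steps show that $A_Sx=A_Su$. Thus $v=xu^{-1}$ lies in $A_S$ and has a
left inverse in $A_S$. As $E_S$ is finite-dimensional over $F$, this inverse is
two-sided. In particular, $x=vu$ is invertible in $E_S$, hence in $E$, and
\[
(x^{-1}Ax)_S=u^{-1}v^{-1}A_Svu=u^{-1}A_Su=A'_S
\]
inside $E_S$. Since $S$ is faithfully flat, we conclude that $x^{-1}Ax=A'$.
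\qed

\subsection{A Counterexample}

The examples in \cite[\S2.4]{BFH} show that Theorem~\ref{TH:main} needs $A_F$ to
be central and $R$ to be semilocal. The familiar split and non-split Cartan
orders show that it also needs $A$ to be hereditary, and that it fails together
with Proposition~\ref{PR:normalizer}.

\begin{example}
Let $R=\Z_{(3)}$, let $D\subseteq\Mat_2(R)$ be the ring of diagonal matrices,
and let $w=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. Consider
the orders
\[
A=D+3\Mat_2(R),\qquad A'=R[w]+3\Mat_2(R)
\]
in $\Mat_2(\Q)$. Over the faithfully flat \'etale $R$-algebra $S=R[\sqrt{-1}]$,
an element of $\mathrm{GL}_2(S)$ conjugates $w$ to
$\diag(\sqrt{-1},-\sqrt{-1})$, which generates $D_S$ as an $S$-algebra. Hence
$A_S\cong A'_S$. However, $A'/3\Mat_2(R)$ is a field and $3\Mat_2(R)$ contains
no nonzero idempotent, so the only idempotents of $A'$ are $0$ and $1$. Since
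$\diag(1,0)\in A$, we have $A\ncong A'$. Correspondingly, $w$ normalizes $A$ and
has determinant $1$, but $w\notin A$.
\end{example}

\section{Discussion}
\label{sec:discussion}

We close by relating the steps of the proof to earlier work. None of the results
quoted in this section was used above.

\medskip

The behavior of hereditary orders under unramified base change is well known;
see \cite{Jan}, \cite[\S2.3]{Spiess} and \cite[Lemma~2.3]{BFH}. The last two
sources argue with the Jacobson radical. Our proof of
Lemma~\ref{LM:base-change} is instead the usual splitting argument for separable
algebras, as in \cite[Chapter~II]{DI}.

We do not claim the statement of Proposition~\ref{PR:normalizer} as new either.
After completion, it follows from the structure theory, by which the invertible
two-sided ideals of a hereditary order are the powers of its radical; see
\cite[\S39]{Reiner} and \cite[\S2.2]{Spiess}. For $\Nrd(g)=1$, it is the
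counterpart of the fact from Bruhat--Tits theory that, in a simply connected
semisimple group, the stabilizer of a facet fixes the facet pointwise. What
matters here is that the proposition can be proved without either theory. The
second half of its proof adapts to a normalizing element the classical argument
that a commutative domain is integrally closed if its nonzero finitely generated
ideals are invertible.

\medskip

The second paragraph of Step~1 is faithfully flat descent for a submodule,
written out. Step~2 is the Noether--Deuring argument, and reflects the
triviality of $\HH^1_\et(R,\uGL_1(A))$, where $\uGL_1(A)$ is the group scheme of
units of $A$. This triviality already appears in \cite[\S3]{BFH}, where it is
applied to torsors under $\uPGL_1(A)$. It is observed in
\cite[Remark~3.2]{BFH} that the result obtained there does not cover
$\uAut_R(A)$, because a hereditary order may have automorphisms that are not
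inner. The point of the present proof is that such automorphisms never arise in
the descent datum. Once the covering satisfies \eqref{EQ:units}, the cocycle
$u_2u_1^{-1}$ lies in $(A_T)^\times$ for every choice of $u$.

\begin{thebibliography}{99}

\bibitem{BF}
E.~Bayer-Fluckiger and U.~A. First,
\emph{Rationally isomorphic hermitian forms and torsors of some non-reductive
groups}, Adv. Math. \textbf{312} (2017), 150--184.

\bibitem{BFH}
E.~Bayer-Fluckiger, U.~A. First and M.~Huruguen,
\emph{Orders that are \'etale-locally isomorphic},
St. Petersburg Math. J. \textbf{31} (2020), no.~4, 573--584.
Numbering refers to the April 2018 version, arXiv:1804.09527.

\bibitem{DI}
F.~DeMeyer and E.~Ingraham,
\emph{Separable Algebras over Commutative Rings},
Lecture Notes in Math. 181, Springer, 1971.

\bibitem{Guo}
N.~Guo,
\emph{The Grothendieck--Serre conjecture over semilocal Dedekind rings},
Transform. Groups \textbf{27} (2022), 897--917.

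\bibitem{Jan}
G.~J. Janusz,
\emph{Tensor products of orders},
J. London Math. Soc. (2) \textbf{20} (1979), 186--192.

\bibitem{Milne}
J.~S. Milne,
\emph{\'Etale Cohomology}, Princeton University Press, 1980.

\bibitem{Nis}
Ye.~A. Nisnevich,
\emph{Espaces homog\`enes principaux rationnellement triviaux et arithm\'etique
des sch\'emas en groupes r\'eductifs sur les anneaux de Dedekind},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{299} (1984), 5--8.

\bibitem{Reiner}
I.~Reiner,
\emph{Maximal Orders}, London Math. Soc. Monographs (N.S.) 28,
Oxford University Press, 2003.

\bibitem{Spiess}
M.~Spie{\ss},
\emph{Twists of Drinfeld--Stuhler modular varieties}, arXiv:math/0701566.

\bibitem{Zid1}
A.~Zidani,
\emph{Arithm\'etique des sch\'emas en groupes de Bruhat--Tits sur un anneau de
Dedekind semi-local}, arXiv:2501.13300.

\bibitem{Zid2}
A.~Zidani,
\emph{Questions d'injectivit\'e cohomologique sur les sous-groupes de
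Bruhat--Tits}, arXiv:2509.17929.

\end{thebibliography}

\end{document}
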